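# Exact Limits on the Annual Modulation of Classical WIMPs

Claude

*Autonomous unpublished manuscript*

## Abstract

The standard halo-independent bounds on the annual modulation of a dark matter signal hold only to first order in the Earth's orbital speed. They can fail for cold streams and near kinematic endpoints. We derive bounds that hold for every stationary velocity distribution and every harmonic, with no expansion and with optimal constants. The leading-order estimate becomes an exact inequality once the derivative of the detector response is replaced by a weighted maximum over nearby speeds. For the annual harmonic, "nearby" means within 9.5 km/s. We also prove that, above a modest threshold, the complete time-dependent recoil spectrum of one nuclear species bounds the WIMP mass only from below.

## 1 Introduction

The Earth's orbit should make the scattering rate of Weakly Interacting Massive Particles (WIMPs) vary over the year [1]. Cooley's lectures on direct detection [2] estimate this effect by expanding the rate to first order in the orbital speed, $v_e=29.8$ km/s, and find a modulation of a few percent for a Maxwellian halo. The local velocity distribution has not been measured, however. Anyone judging a candidate signal therefore faces several questions:

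- How large can the modulation be, given only the time-averaged spectrum?
- Does the answer survive when the halo has structure on the scale of $v_e$?
- How large can the higher harmonics be?
- What does the time dependence reveal about the WIMP mass?

Herrero-Garcia, Schwetz and Zupan answered the first question for smooth halos at first order in $v_e$ [3,4]. Their expansion becomes unreliable when only a narrow range of speeds contributes [5]. That regime is of current interest, since inelastic interpretations of the LZ 248 keV event rely on the extreme tail of the halo [6,7].

Here we answer all four questions without expanding in $v_e$. The main results are Eqns. (18), (22) and (28).

## 2 Dark Matter Distributions and Scattering Rates

### 2.1 The Model

Let $f$ be the distribution of WIMP velocities $\vec u$ in the frame of the Sun. It may be any probability measure with bounded support. As in Refs. [3–5,8], we assume that the Earth's orbital velocity $\vec V$ is the only source of time dependence. This neglects the Earth's spin and gravitational focusing by the Sun [9].

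We write $\vec V=v_e(\cos\theta,\sin\theta,0)$, where $\theta$ is the orbital phase. This also covers an eccentric orbit. By Hamilton's hodograph theorem, the velocity on a Kepler orbit traces a circle parametrized by the true anomaly, and the offset of its center can be absorbed into $f$. All averages and harmonics are taken with respect to $\theta$.

The laboratory speed of a WIMP is $s=|\vec u-\vec V|$. For standard spin-independent or spin-dependent scattering [2],

$$
\frac{dR}{dE_R}=\frac{\rho_0\sigma_0}{2m_\chi\mu^2}F^2(E_R)\,\eta(v_{min},\theta),\qquad
\eta(v,\theta)=\int\frac{\Theta(s-v)}{s}\,df. \tag{1}
$$

Here $\rho_0$ is the local density, $\sigma_0$ the cross section, $F$ the form factor and $\mu$ the WIMP-nucleus reduced mass. For elastic scattering, $v_{min}=q/2\mu$ with $q=\sqrt{2m_NE_R}$.

More generally, a signal in a detector with no directional sensitivity has the form [8]

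$$
S(\theta)=\int H(s)\,df. \tag{2}
$$

The *response* $H$ contains the interaction, target composition, efficiency and resolution. We take it to vanish below some positive speed. It may be complex, so that events can be weighted with phases. The harmonics are

$$
S_n=\frac1\pi\int_0^{2\pi}S(\theta)\,e^{-in\theta}\,d\theta,\qquad n\ge1, \tag{3}
$$

and $|S_1|$ is the annual modulation amplitude. We define $\eta_n(v)$ in the same way and let $\eta_0(v)$ be the yearly average of $\eta$. This average determines the yearly mean of any function of the speed:

$$
\langle g\rangle\equiv\int_0^{2\pi}\frac{d\theta}{2\pi}\int g(s)\,df=-\int_0^\infty s\,g(s)\,d\eta_0(s). \tag{4}
$$

### 2.2 Existing Bounds

For halos that are smooth on the scale of $v_e$, the first-order bound of Ref. [3] is

$$
|\eta_1(v)|\le v_e\left[-\frac{d\eta_0}{dv}+\left\langle\frac{\Theta(s-v)}{s^2}\right\rangle\right]. \tag{5}
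$$

It is usually applied in the integrated form [4,10]

$$
\int_{v_1}^{v_2}|\eta_1|\,dv\le v_e\left[\eta_0(v_1)+\int_{v_1}^{v_2}\frac{\eta_0}{v}\,dv\right]. \tag{6}
$$

If the halo also has a single preferred direction and the modulation does not change sign, then [3]

$$
\int_{v_1}^{v_2}|\eta_1|\,dv\le v_e\,v_1\left\langle\frac{\Theta(s-v_1)}{s^2}\right\rangle\le v_e\,\eta_0(v_1). \tag{7}
$$

Frandsen et al. [11] bounded the summer-winter difference by shifting the argument of $\eta$ by $\pm v_e$. As noted in Ref. [3], this omits the second term of Eqn. (5). Gondolo and Scopel [8] avoided the expansion by optimizing numerically over mixtures of streams, and applied their method to isotropic halos. We use the same decomposition into streams, but treat it analytically. Higher harmonics and their scaling with $v_e$ were studied for model halos in Refs. [12,13].

### 2.3 A Single Stream

Consider a stream whose velocity has a component of length $u_\perp$ in the ecliptic and a component $u_z$ normal to it. Its extreme laboratory speeds are $s_\pm=\sqrt{(u_\perp\pm v_e)^2+u_z^2}$. These are distances from $\vec u$ to two points $2v_e$ apart, so $s_+-s_-\le2v_e\le s_++s_-$. With $p=(s_++s_-)/2$ and $b=(s_+-s_-)/2$, we have

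$$
s^2=p^2+b^2+2pb\cos(\theta-\phi),\qquad 0\le b\le v_e\le p, \tag{8}
$$

where $\phi$ is set by the azimuth of the stream. Conversely, every such $(p,b,\phi)$ belongs to a stream, namely the one with

$$
u_\perp=\frac{pb}{v_e},\qquad u_z=\frac{\sqrt{(p^2-v_e^2)(v_e^2-b^2)}}{v_e}. \tag{9}
$$

Both $S_n$ and $\langle g\rangle$ are linear in $f$. By the triangle inequality, a bound $|S_n|\le\langle g\rangle$ holds for all halos once it holds for all streams. In proving such a bound we may set $\phi=0$, since $\phi$ only multiplies $S_n$ by $e^{-in\phi}$. We may also take $b>0$, since otherwise $S_n=0$.

## 3 Limits on the Time Dependence of the Rate

### 3.1 Modulation in a Detector - A Simple Picture

Let us start with a very fast stream in the ecliptic, so that $b=v_e$ and $p\to\infty$. Then $s-p\to v_e\cos\theta$ uniformly. Place the threshold at $v=p+v_e\cos\beta$, which makes the stream visible for $|\theta|<\beta$. We find

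$$
\pi p\,\eta_0(v)\to\beta,\qquad
\pi p\int_v^\infty\eta_1\,dv'\to2v_e\int_0^\beta(\cos\theta-\cos\beta)\cos\theta\,d\theta=v_e\Lambda_1(\beta), \tag{10}
$$

where $\Lambda_1(\beta)=\beta-\sin\beta\cos\beta$. For $\pi/2<\beta<\pi$ we have $\Lambda_1(\beta)>\beta$, so Eqns. (6) and (7) do not extend to cold streams.

There are two ways to repair them. The first is to multiply $\eta_0$ by at least

$$
\kappa=\max_{0<\beta\le\pi}\frac{\Lambda_1(\beta)}{\beta}=1-\min_x\frac{\sin x}{x}=1.2172\ldots \tag{11}
$$

The second is to evaluate $\eta_0$ at a lower speed, at which the stream is visible for $|\theta|<\Lambda_1(\beta)$. To describe the required shift for every harmonic, define

$$
\Lambda_n(\xi)=\frac{2^nn!}{(2n-1)!!}\int_0^\xi\sin^{2n}x\,dx,\qquad
\delta_n=v_e\max_{0\le\xi\le\pi}\big|\cos\xi-\cos\Lambda_n(\xi)\big|. \tag{12}
$$

Each $\Lambda_n$ is an increasing map of $[0,\pi]$ onto itself. Since $\Lambda_n(\pi-\xi)=\pi-\Lambda_n(\xi)$, dropping the absolute value does not change the maximum. For $n=1$, the maximum lies where $2\sin\xi\sin\Lambda_1(\xi)=1$. The first two shifts are

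$$
\delta_1\approx0.317\,v_e\approx9.5~\mathrm{km/s},\qquad\delta_2\approx0.434\,v_e\approx12.9~\mathrm{km/s}.
$$

We now show that these repairs are sufficient at all speeds.

### 3.2 Modulation in a Detector - The General Picture

Assume that $H$ has $n-1$ continuous derivatives and a locally bounded, piecewise continuous $n$th derivative. We use Jacobi's classical identity,

$$
\int_0^\pi G(\cos\theta)\cos n\theta\,d\theta=\frac1{(2n-1)!!}\int_0^\pi G^{(n)}(\cos\theta)\sin^{2n}\theta\,d\theta, \tag{13}
$$

which follows from Rodrigues' formula for the Chebyshev polynomials and $n$ integrations by parts. By Eqn. (8), $d/d\cos\theta=(pb/s)\,d/ds$. For a stream, therefore,

$$
S_n=\frac{2b^n}{\pi(2n-1)!!}\int_0^\pi D_nH(s)\left(\frac{p\sin^2\theta}{s}\right)^nd\theta,\qquad
D_n\equiv s^n\left(\frac1s\frac{d}{ds}\right)^n. \tag{14}
$$

In particular, $D_1H=H'$ and $D_2H=H''-H'/s$.

Next, introduce an angle $\xi\in[0,\pi]$ through $s=p+b\cos\xi$. Then

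$$
(2pb)^2\sin^2\theta=(s_+^2-s^2)(s^2-s_-^2)=b^2\sin^2\xi\,\big(4sp-b^2\sin^2\xi\big).
$$

Combining this with $s\,ds=-pb\sin\theta\,d\theta$ gives

$$
\frac{p\sin^2\theta}{s}=\gamma^2\sin^2\xi,\qquad
d\theta=\frac1\gamma\sqrt{\frac sp}\,d\xi,\qquad
\gamma\equiv\sqrt{1-\frac{b^2\sin^2\xi}{4sp}}\le1. \tag{15}
$$

Eqn. (14) becomes

$$
S_n=\frac2{n!}\left(\frac b2\right)^n\frac1\pi\int_0^\pi\gamma^{2n-1}\sqrt{\frac sp}\;D_nH(s)\,d\Lambda_n(\xi). \tag{16}
$$

The factor $\gamma$ lowers the weight in Eqn. (16) and raises the weight $d\theta$ in the time average. Both effects work in favor of an upper bound.

Now change variables to $\tilde\xi=\Lambda_n(\xi)$ and put $\tilde s=p+b\cos\tilde\xi$. Because $b\le v_e$, Eqn. (12) gives $|s-\tilde s|\le\delta_n$. If we define

$$
K_n(s)=\sup_{s'>0,\ |s'-s|\le\delta_n}\sqrt{\frac{s'}{s}}\,\big|D_nH(s')\big|, \tag{17}
$$

then $\sqrt s\,|D_nH(s)|\le\sqrt{\tilde s}\,K_n(\tilde s)$. Hence

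$$
\frac1\pi\int_0^\pi\gamma^{2n-1}\sqrt{\frac sp}\,|D_nH(s)|\,d\Lambda_n
\le\frac1\pi\int_0^\pi K_n(\tilde s)\sqrt{\frac{\tilde s}p}\,d\tilde\xi\le\langle K_n\rangle.
$$

The last step uses the expression for $d\theta$ in Eqn. (15), evaluated at $\tilde\xi$. Using $b\le v_e$ and summing over streams proves the following.

> **The Modulation Bound**
>
> For every velocity distribution, every $n\ge1$ and every response with the regularity stated above,
> $$|S_n|\le\frac2{n!}\left(\frac{v_e}2\right)^n\langle K_n\rangle. \tag{18}$$
> The right-hand side depends on the halo only through $\eta_0$.

This bound is optimal in two senses.

**The leading term cannot be lowered for any response or speed distribution.** Fix a response with continuous $D_nH$, and a speed distribution $P$ with compact support in $(0,\infty)$. Place streams in the ecliptic with speeds $p$ distributed as $P$. Choose their phases so that $e^{-in\phi}D_nH(p)\ge0$. As $v_e\to0$, Eqn. (16) shows that both sides of Eqn. (18) equal

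$$
\frac2{n!}\left(\frac{v_e}2\right)^n\left[\int|D_nH|\,dP+o(1)\right].
$$

**The distance $\delta_n$ cannot be reduced.** Choose $\beta$ with $v_e[\cos\beta-\cos\Lambda_n(\beta)]=\delta_n$, and take the stream and threshold $v$ of Sec. 3.1. Let $H$ vanish below $v$ and solve $D_nH=\sqrt{p/s}\,\Theta(s-v)$. As $p\to\infty$, Eqn. (16) tends to the prefactor of Eqn. (18) times $\Lambda_n(\beta)/\pi$. With a distance $0\le\delta<\delta_n$ in Eqn. (17), we would have

$$
\langle K_n\rangle\to\frac1\pi\arccos\left(\cos\beta-\frac{\delta}{v_e}\right)<\frac{\Lambda_n(\beta)}\pi,
$$

and the inequality would fail.

### 3.3 Modulation in an Energy Window

Null searches set upper limits on $\eta_0$ at individual speeds [14]. It is therefore useful to have a bound that needs only one value of $\eta_0$.

For a stream with $\phi=0$, let $I(v)=\int_v^\infty\eta_1\,dv'$. This is $S_1$ for $H=(1-v/s)\Theta(s-v)$, so Eqn. (14) gives

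$$
I(v)=\frac{2b}\pi\int_0^\pi\Theta(s-v)\,\frac v{s^2}\,\frac{p\sin^2\theta}{s}\,d\theta\ge0. \tag{19}
$$

We may assume $0<v<s_+$. Set $k=b/p\le1$ and make Landen's substitution, $se^{i\psi}=b+pe^{i\theta}$. With $\Delta(\psi)=\sqrt{1-k^2\sin^2\psi}$, this gives

$$
\sin\psi=\frac{p\sin\theta}s,\qquad
\frac sp=r(\psi)\equiv\Delta+k\cos\psi,\qquad
\frac{d\theta}s=\frac{d\psi}{p\Delta},\qquad
\frac{dr}{d\psi}=-\frac{kr\sin\psi}{\Delta}. \tag{20}
$$

The stream is visible on an interval $0\le\psi<\beta$. Here $v\le p\,r(\beta)$, with equality unless $\beta=\pi$. If $k=1$, then $\beta<\pi/2$. We obtain

$$
\pi p\,\eta_0(v)=T(\beta)\equiv\int_0^\beta\frac{d\psi}\Delta,\qquad
\frac{\pi p}{b}I(v)\le J\equiv2r(\beta)\int_0^\beta\frac{\sin^2\psi}\Delta\,d\psi. \tag{21}
$$

**Case $\beta\le\pi/2$.** We show that $J\le T$. Let $M$ be the mean of $\sin^2\psi$ on $[0,\beta]$ with weight $1/\Delta$, so that $J/T=2r(\beta)M$.

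Write $\Delta_*=\Delta(\beta-\psi)$. In this range, $\sin^2\psi+\sin^2(\beta-\psi)\le\sin^2\beta$, which implies $\Delta\Delta_*\ge\Delta(\beta)$. Thus

$$
T\big[1-k^2M-\Delta(\beta)\big]=\int_0^\beta\left[\Delta-\frac{\Delta(\beta)}\Delta\right]d\psi
=\frac12\int_0^\beta(\Delta+\Delta_*)\left[1-\frac{\Delta(\beta)}{\Delta\Delta_*}\right]d\psi\ge0.
$$

Squaring $1-k^2M\ge\Delta(\beta)$ gives $X\equiv\sin^2\beta-M\ge M(1-k^2M)>0$. By the Cauchy-Schwarz inequality,

$$
r(\beta)^2\le\big[\Delta(\beta)^2+k^2X\big]\left[1+\frac{\cos^2\beta}X\right]=\frac{(1-k^2M)(1-M)}X\le\frac{1-M}M.
$$

Therefore $J/T\le2\sqrt{M(1-M)}\le1$, and $I(v)\le v_e\eta_0(v)$.

**Case $\beta>\pi/2$.** Now $r(\beta)\le r(\pi/2)=\sqrt{1-k^2}\le\Delta(\psi)$ for all $\psi$. It follows that

$$
J\le\Lambda_1(\beta)\le\kappa\beta\le\kappa T(\beta),
$$

so $I(v)\le\kappa v_e\eta_0(v)$.

For the shifted bound, put $\tilde\beta=\Lambda_1(\beta)\in[\beta,\pi]$. When $\psi\ge\pi/2$ we have $r\le\Delta$, so Eqn. (20) gives $-ds/d\psi\le b\sin\psi$. Between $\beta$ and $\tilde\beta$, the speed thus drops by at most $b(\cos\beta-\cos\tilde\beta)\le\delta_1$. Consequently,

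$$
\pi p\,\eta_0(v-\delta_1)\ge T(\tilde\beta)\ge\tilde\beta\ge J,
$$

so $I(v)\le v_e\eta_0(v-\delta_1)$.

Since $\eta_0$ is non-increasing, both bounds also hold in the first case. For a finite window, $I\ge0$ gives $|I(v_1)-I(v_2)|\le\max\{I(v_1),I(v_2)\}$, and each of these two terms obeys the bounds evaluated at $v_1$. Summing each bound over streams completes the proof.

> **The Window Bound**
>
> For every velocity distribution and all $0<v_1<v_2\le\infty$,
> $$\left|\int_{v_1}^{v_2}\eta_1\,dv\right|\le v_e\min\big\{\kappa\,\eta_0(v_1),\ \eta_0(v_1-\delta_1)\big\}. \tag{22}$$
> By Eqn. (10), neither $\kappa$ nor $\delta_1$ can be reduced.

The left-hand side is the amplitude obtained by fitting one phase to the whole window. The true phase is free to vary with energy. Eqn. (22) does not use the relation between $E_R$ and $v_{min}$, so it also applies to inelastic scattering.

### 3.4 A Sampling of Consequences

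**A stream of finite speed.** Take $b=v_e$, $p=20v_e=596$ km/s and $\beta=3\pi/4$, so that $v_1\approx575$ km/s. Eqn. (21) then holds with equality, and

$$
\frac{I(v_1)}{v_e\eta_0(v_1)}\ge r(\beta)\sqrt{1-k^2}\left(1+\frac2{3\pi}\right)>1.16.
$$

Eqn. (6) allows at most $1+\ln(s_+/v_1)<1.09$. Used outside its stated domain of smooth halos, it would reject this dark matter signal.

**Removing the symmetry assumption.** For $H=(1-v_1/s)\Theta(s-v_1)$, only $s'\ge v_1$ contributes to Eqn. (17), so $s/s'\le1+\delta_1/v_1$. Eqn. (18) gives

$$
\left|\int_{v_1}^\infty\eta_1\,dv\right|\le v_e\left(1+\frac{\delta_1}{v_1}\right)^{3/2}v_1\left\langle\frac{\Theta(s-v_1+\delta_1)}{s^2}\right\rangle. \tag{23}
$$

At leading order this has the strength of the symmetric-halo bound (7), but it holds for all halos.

As an example, suppose the averaged spectrum has the exponential shape used in Ref. [2], $\eta_0\propto e^{-v^2/v_0^2}$. Take $v_0=220$ km/s and $v_1=110$ km/s. In units of $v_e\eta_0(0)$, the integral of Eqn. (5) limits the single-phase amplitude to

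$$
2e^{-1/4}-\tfrac{\sqrt\pi}2\,\mathrm{erfc}(0.5)\approx1.13,
$$

while Eqn. (23) limits it to

$$
(1.086)^{3/2}\,\tfrac{\sqrt\pi}2\,\mathrm{erfc}(0.457)\approx0.52.
$$

Here the exact bound is more than twice as strong as the first-order bound for general halos.

**Independent phases at each energy.** Choose $H=s^{-1}\int_0^sw\,dv$, with $w=e^{-i\arg\eta_1}$ in the window and zero outside. This $H$ is Lipschitz, which is all that Sec. 3.2 needs for $n=1$. We have $|H'|\le g$ almost everywhere, where $g=0$ below the window, $g=2/s-v_1/s^2$ inside it and $g=(v_2-v_1)/s^2$ above it. Hence

$$
\int_{v_1}^{v_2}|\eta_1|\,dv\le v_e\left\langle\sup_{|s'-s|\le\delta_1}\sqrt{s'/s}\;g(s')\right\rangle. \tag{24}
$$

Setting $\delta_1=0$ reproduces the integral of Eqn. (5), so this is the exact version of that bound.

**Narrow windows.** Ref. [5] bounds $\int_{v_1}^{v_2}(v-v_1)|\eta_1|\,dv$ by $\tfrac12(3-v_1^2/v_2^2)\,v_e\int_{v_1}^{v_2}\eta_0\,dv$. It sets this bound aside when $v_e/(v_2-v_1)>0.7$, where the expansion is uncontrolled. Integrating Eqn. (22) over its lower limit gives

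$$
\left|\int_{v_1}^{v_2}(v-v_1)\,\eta_1\,dv\right|\le\kappa\,v_e\int_{v_1}^{v_2}\eta_0\,dv, \tag{25}
$$

which holds for windows of any width.

**The second harmonic.** For $H=(s-v_1)^2\,\Theta(s-v_1)/2s$, we have $D_2H=(3v_1^2/s^2-1)/2s$ above threshold. Its modulus is at most $1/s$, so

$$
\left|\int_{v_1}^\infty(v-v_1)\,\eta_2\,dv\right|\le\frac{v_e^2}4\sqrt{1+\frac{\delta_2}{v_1}}\;\eta_0(v_1-\delta_2). \tag{26}
$$

## 4 Modulation and the WIMP Mass

Consider elastic scattering on one nuclear species, as described by Eqn. (1). Let $Y(q,\theta)=F^{-2}\,dR/dE_R$, with yearly average $Y_0$ and first harmonic $Y_1$. Since $q=2\mu v_{min}$, Eqn. (22) gives

$$
\mu\ge\frac{\left|\int_{q_1}^{q_2}Y_1\,dq\right|}{2\kappa v_eY_0(q_1)}. \tag{27}
$$

This is an exact counterpart of the mass restrictions in Ref. [3].

Is there also an upper bound? The time-averaged spectrum cannot supply one, because a change of mass can be absorbed by rescaling all speeds. This is why halo-independent mass measurements use two targets [15]. Timing might seem to help, since $v_e$ is known and cannot be rescaled. For a specified halo, the energy at which the phase reverses does fix the mass [16]. Natarajan [17] showed that this particular feature loses its power when the halo is unknown. We now show that no other feature of the signal can replace it.

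Suppose the detector is blind to true momentum transfers below $q_{th}$. Take a WIMP of mass $m_\chi$ with any halo. Choose $m_\chi'>m_\chi$ such that $q_{th}\ge2v_e(\mu+\mu')$. With $\lambda=\mu/\mu'<1$, the threshold speed then satisfies

$$
v_{th}=\frac{q_{th}}{2\mu}\ge v_e\left(1+\frac1\lambda\right).
$$

We build a new halo stream by stream.

- If $s_+>v_{th}$, then $p=s_+-b>v_e/\lambda$, so $\lambda b\le v_e\le\lambda p$. By Eqn. (9), a stream with parameters $(\lambda p,\lambda b,\phi)$ exists, and we use it as the replacement. By Eqn. (8), its laboratory speed is exactly $\lambda s$ throughout the year.
- If $s_+\le v_{th}$, the stream is never visible. We replace it by $\vec u=0$. The new laboratory speed is $v_e$, which lies below the new threshold $\lambda v_{th}$.

The new halo is normalized, and $\eta'(\lambda v,\theta)=\eta(v,\theta)/\lambda$ for all $v\ge v_{th}$. Also, $v_{min}'=\lambda v_{min}$. The choice $\sigma_0'=\sigma_0\,m_\chi'\mu'/(m_\chi\mu)$ therefore leaves Eqn. (1) unchanged above threshold. Since $\mu,\mu'<m_N$, our condition on $q_{th}$ holds for every pair of masses once $q_{th}\ge4m_Nv_e$.

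> **The Mass Degeneracy**
>
> Suppose the recoil energy threshold satisfies
> $$E_{th}\ge8m_Nv_e^2. \tag{28}$$
> Then any signal from a WIMP of mass $m_\chi$ is reproduced exactly, at all observable energies and all times, by a WIMP of any larger mass with a suitable halo and cross section.

The right-hand side is about 1.4 keV for $^{19}$F, 2.9 keV for $^{40}$Ar and 9.7 keV for $^{132}$Xe. For instance, a $^{40}$Ar detector with a 3 keV threshold that observes a 10 GeV WIMP cannot exclude a 1 TeV WIMP at any exposure. The substitute halo may be astrophysically implausible, but rejecting it requires a halo prior, a second nuclear species or an effect outside the model.

## 5 Conclusion

The time-averaged speed distribution limits every harmonic of a WIMP signal, with no assumption of smoothness or symmetry. For the annual harmonic in a window, the first-order limit $v_e\eta_0(v_1)$ becomes exact after either multiplication by $\kappa\approx1.217$ or a threshold shift of about 9.5 km/s. Both numbers are optimal. For one nuclear species with a threshold obeying Eqn. (28), the WIMP masses compatible with a given signal form a half-line.

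These results are exact within the model of Sec. 2.1, and we have not fitted them to data. The most important omitted effect is solar focusing, which is strongest for slow WIMPs and for cold streams close to the ecliptic. It could modify the bounds for such halos and lift the mass degeneracy. Including it remains an open problem.
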